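\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\Fset}{\mathbb{F}}
\newcommand{\collapse}{\mathsf{NP}\subseteq\mathsf{coNP/poly}}
\newcommand{\HCol}{\ensuremath{H}\textnormal{\textsc{-Coloring}}}
\newcommand{\ListHCol}{\textnormal{\textsc{List-}}\HCol}
\newcommand{\NRD}{\mathrm{NRD}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calF}{\mathcal{F}}

\title{\bf Kernel Exponents of $H$-Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

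\begin{document}
\maketitle

\begin{abstract}
Berkman and Haviv showed that $\HCol$ parameterized by the vertex cover number $k$ has a kernel of size $O(k^{q(H)})$, where $q(H)$ is the non-adjacency witness number of $H$. For projective cores, they showed that the exponent cannot drop below $q(H)-1$ unless $\collapse$.

We remove the projectivity assumption and sharpen the bound. For every non-bipartite core $H$, the exponent is at least a quantity $d(H)\in\{q(H)-1,q(H)\}$, and the exponent $q(H)$ is optimal precisely when $d(H)=q(H)$. We also rule out sub-quadratic compressions in the number of vertices for every non-bipartite $H$, answering a question of Chen, Jansen, Okrasa, Pieterse, and Rz\k{a}\.{z}ewski. A new kernel, based on a parity argument, shows that the exponent is exactly $d(H)$ for almost every graph. This is not so for every graph: we construct a core whose exponent lies between $7/2$ and $31/8$. The same graph refutes the exponent conjectured for the list version by Piecyk, Pieterse, Rz\k{a}\.{z}ewski, and Wahlstr\"om. All lower bounds assume $\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$.
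\end{abstract}

\section{Introduction}

A {\em homomorphism} from a graph $G$ to a graph $H$ is a map between their vertex sets that sends edges to edges. In the $\HCol$ problem, $H$ is fixed and one has to decide whether an input graph has a homomorphism to it. For simple graphs $H$, Hell and Ne\v{s}et\v{r}il~\cite{HN90} proved that the problem is $\mathsf{NP}$-hard if $H$ is non-bipartite, and it is easy otherwise. The problem depends only on the core of $H$.

We study how far instances of $\HCol$ can be shrunk in polynomial time when they come with a vertex cover of size $k$. Call the infimum of the numbers $\alpha$ for which a compression of size $O(k^\alpha)$ exists the {\em kernel exponent} of $H$. In this discussion we assume $\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$. The results of Jansen and Kratsch~\cite{JK13} and of Jansen and Pieterse~\cite{JP19} show that the exponent of the complete graph $K_q$ is $q-1$ for $q\ge3$, and that the exponent never exceeds the maximum degree.

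Berkman and Haviv~\cite{BH25} related the exponent to the {\em non-adjacency witness number} $q(H)$, the largest size of an inclusion-minimal set of vertices with no common neighbor. They gave a kernel of size $O(k^{q(H)})$ for every $H$, and an algebraic kernel that saves a factor of about $k$ when $H$ has a suitable linear representation. For non-bipartite cores that are {\em projective}, they proved that the exponent is at least $\max(2,q(H)-1)$. Their quadratic bound holds even in terms of the number of vertices, and so partly answers a question of Chen et al.~\cite{CJOPR23}. Their work leaves non-projective cores untreated, and it leaves a gap of one in the exponent for almost every graph.

For the list version of the problem, Piecyk, Pieterse, Rz\k{a}\.{z}ewski, and Wahlstr\"om~\cite{PPRW25} bounded the exponent from below by an integer $d^*(H)$ and conjectured that this bound is always tight. Haviv~\cite{Haviv26} proved related lower bounds for colorings subject to an additional constraint. For general constraint satisfaction problems, Brakensiek et al.~\cite{BGJLW25} showed that fractional exponents occur.

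\subsection{Our Contribution}

Our bounds involve the following structure. It is the lower bound structure of~\cite{PPRW25}, with the list restricted to be the common neighborhood of a set. See also the definable OR relations of~\cite{Haviv26}.

\begin{definition}\label{def:box}
A {\em box of order $r$} in $H$ consists of a set $C$ of vertices and $r$ pairs of vertices $(a_1,b_1),\ldots,(a_r,b_r)$ with the following property. For $I\subseteq[r]$, let the {\em corner} $y^I$ be the tuple whose $i$th entry is $b_i$ for $i\in I$ and $a_i$ otherwise. Then $C$ and the entries of $y^I$ have a common neighbor if and only if $I\ne\emptyset$. We let $d(H)$ be the maximum of $2$ and the orders of the boxes in $H$.
\end{definition}

Every graph with an edge satisfies $q(H)-1\le d(H)\le q(H)$ (Lemma~\ref{lem:box}).

\subsubsection*{The Parity Kernel}

Our kernel saves a factor of about $k$ under a combinatorial condition on $H$, the existence of {\em tight orderings} (Definition~\ref{def:tight}).

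\begin{theorem}\label{thm:parity}
Let $H$ be a graph with $q=q(H)\ge3$. Suppose that every minimal set of $q$ vertices with no common neighbor has a tight ordering. Then $\HCol$ parameterized by the vertex cover number $k$ has a kernel with $O(k^{q-1})$ vertices and bit-size $O(k^{q-1}\log k)$.
\end{theorem}

Like the kernels of~\cite{JP19,BH25}, it follows the method of Jansen and Pieterse~\cite{JP19s} and keeps a linear basis of the constraints. It needs no representation of $H$, and it subsumes the algebraic kernel of~\cite{BH25}. It also yields a near-quadratic kernel for every $H$ with no $4$-cycle (see Section~\ref{sec:tight}).

\subsubsection*{Lower Bounds}

The next theorem answers the question of~\cite{CJOPR23} in full.

\begin{theorem}\label{thm:n}
For every non-bipartite graph $H$ and every $\eps>0$, $\HCol$ parameterized by the number of vertices $n$ has no compression of size $O(n^{2-\eps})$ unless $\collapse$.
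\end{theorem}

Our main lower bound improves~\cite[Theorem~1.6]{BH25} in two ways. It applies to all non-bipartite cores, and it gains a factor of $k$ whenever $d(H)=q(H)$.

\begin{theorem}\label{thm:main}
For every non-bipartite core $H$ and every $\eps>0$, $\HCol$ parameterized by the vertex cover number $k$ has no compression of size $O(k^{d(H)-\eps})$ unless $\collapse$.
\end{theorem}

If $d(H)<q(H)$, a known argument gives an exponent below $q(H)$ (Proposition~\ref{prop:erdos}). Hence the kernel exponent of a non-bipartite core always lies in $[q(H)-1,q(H)]$, and it equals $q(H)$ if and only if $d(H)=q(H)$.

The proofs in~\cite{BH25} use a gadget that forces two vertices to receive different colors. Among connected non-bipartite cores, only the projective ones have such a gadget. We use a weaker gadget, a {\em switch}, which exists in all of them: it confines one vertex to certain colors precisely when a given formula is unsatisfiable. Switches allow us to hide from the compression which of its many constraints decides the answer. A short compression must forget most constraints. Whether it remembers a particular one can be tested by an interactive proof, and this puts unsatisfiability in $\mathsf{NP/poly}$. The combination of an information bound, the minimax theorem, and an interactive proof is inspired by Drucker~\cite{Drucker15}. The role of the hidden constraint resembles that of the index in the streaming lower bounds of~\cite{SV26,BPSV26}.

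For projective cores, the method gives more. A family $\calS$ of subsets of $[k]$ is {\em non-redundant} for $H$ if for each $S\in\calS$ there is a map $\sigma_S:[k]\to V(H)$ under which $S$ is the only member whose image has no common neighbor. Let $\NRD_H(k)$ be the largest size of such a family. Given unlimited time, one can delete all but $\NRD_H(k)$ of the vertices outside the vertex cover without changing the answer. No efficient compression does polynomially better.

\begin{theorem}\label{thm:nrd}
Let $H$ be a non-bipartite projective core with $\NRD_H(k)=\Omega(k^\alpha)$, where $\alpha>0$. For every $\eps>0$, $\HCol$ parameterized by the vertex cover number $k$ has no compression of size $O(k^{\alpha-\eps})$ unless $\collapse$.
\end{theorem}

\subsubsection*{The Exact Exponent}

Our upper and lower bounds together determine the exponent of almost every graph.

\begin{theorem}\label{thm:random}
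With probability tending to $1$ as $h\to\infty$, the random graph $H=G(h,1/2)$ satisfies the following, where $d=d(H)$.
\begin{enumerate}
\item $d=2\log h-\log\log h+O(1)$.
\item $\HCol$ parameterized by the vertex cover number $k$ has a kernel with $O(k^d)$ vertices and bit-size $O(k^d\log k)$.
\item For every $\eps>0$, it has no compression of size $O(k^{d-\eps})$ unless $\collapse$.
\end{enumerate}
\end{theorem}

This suggests that the exponent of every non-bipartite core is $d(H)$. We show that this is false, and that the exponent need not be an integer.

\begin{theorem}\label{thm:fraction}
There is a core $H$ with $q(H)=4$ and $d(H)=d^*(H)=3$, such that $\HCol$ parameterized by the vertex cover number $k$ has a kernel of bit-size $O(k^{31/8}\log k)$, but for every $\eps>0$ has no compression of size $O(k^{7/2-\eps})$ unless $\collapse$.
\end{theorem}

Since $\ListHCol$ generalizes $\HCol$, it has no kernel with $O(k^{d^*(H)})$ vertices and edges for this graph, unless $\collapse$. So the exponent conjectured in~\cite{PPRW25} is not always attained.

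\subsection{Outline}

Section~\ref{sec:pre} contains definitions. Section~\ref{sec:kernels} proves Theorem~\ref{thm:parity}, and Section~\ref{sec:lower} proves Theorems~\ref{thm:n}, \ref{thm:main}, and~\ref{thm:nrd}. Random graphs are treated in Section~\ref{sec:random}, and the graph of Theorem~\ref{thm:fraction} is built in Section~\ref{sec:fraction}. Section~\ref{sec:conclude} lists what remains open.

\section{Preliminaries}\label{sec:pre}

Logarithms are in base $2$, and $[n]=\{1,\ldots,n\}$.

\subsection{Graphs}

Graphs are finite and, except for the exponential graphs of Section~\ref{sec:switch}, simple. We write $x\sim y$ for adjacency and $G\to H$ if there is a homomorphism from $G$ to $H$. A graph is a {\em core} if all its endomorphisms are automorphisms. In the product $G\times G'$, we have $(x,x')\sim(y,y')$ if $x\sim y$ and $x'\sim y'$. A product of connected non-bipartite graphs is connected. In a connected non-bipartite graph, for every large $\ell$, any two vertices are joined by a walk of length exactly $\ell$.

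For a set or tuple $S$ of vertices of $H$, let $N(S)$ be the set of their common neighbors, with $N(\emptyset)=V(H)$. A {\em critical set} is an inclusion-minimal set $S$ with $N(S)=\emptyset$, so $q(H)$ is the largest size of a critical set.

A {\em crown of size $r$} is a pair of tuples $x=(x_1,\ldots,x_r)$ and $v=(v_1,\ldots,v_r)$ such that $x_i\sim v_j$ if and only if $i\ne j$. The $x_i$ are then distinct, as are the $v_i$, and $x_i=v_j$ is possible only for $i=j$. Every ordering $x$ of a critical set extends to a crown $(x,v)$.

\begin{lemma}\label{lem:box}
Let $H$ be a graph with an edge, and let $q=q(H)$.
\begin{enumerate}
\item Given a box, pick $v_i\in N(C)\cap N(y^{\{i\}})$ for each $i$. Then $(a,v)$ is a crown and $b_i\sim v_i$. If the box has order $q$, then it remains a box with $C=\emptyset$.
\item $q-1\le d(H)\le q$.
\item If a crown $(x,v)$ of size $r$ has $N(x)=\emptyset$ and $N(v)\ne\emptyset$, then $H$ has a box of order $r$.
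\end{enumerate}
\end{lemma}

\begin{proof}
In a box of order $r$, the vertex $v_i$ is adjacent to $C$, to $b_i$, and to all $a_j$ with $j\ne i$, and hence not to $a_i$. So every critical subset of $C\cup\{a_1,\ldots,a_r\}$ contains all the $a_i$. Thus $r\le q$, and $N(a)=\emptyset$ if $r=q$. Also $q\ge2$, because a maximal clique is critical. A critical set $\{x_1,\ldots,x_q\}$ gives a box of order $q-1$ with $C=\{x_q\}$ and pairs $(x_i,x_q)$. For the last item, take $C=\emptyset$ and the pairs $(x_i,b)$ with $b\in N(v)$.
\end{proof}

\subsection{Complexity}

A {\em compression} of size $f$ for a parameterized problem is a deterministic polynomial-time algorithm that maps an instance with parameter $k$ to an equivalent instance, of some fixed problem, of length at most $f(k)$. It is a {\em kernel} if the two problems coincide. Under the vertex cover parameterization, the cover is part of the input.

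We use the following consequence of the theorem of Goldwasser and Sipser~\cite{GS86} and the standard equality $\mathsf{AM/poly}=\mathsf{NP/poly}$.

\begin{proposition}\label{prop:GS}
Suppose that a language has a two-message private-coin interactive proof with error at most $1/3$, whose verifier runs in polynomial time with polynomial advice. Then the language is in $\mathsf{NP/poly}$.
\end{proposition}

\section{Kernels for \texorpdfstring{$\HCol$}{H-Coloring}}\label{sec:kernels}

Our kernels start from that of Berkman and Haviv. Let $G$ have a vertex cover $X$ of size $k$, and let $q=q(H)\ge2$. Form $G'$ from $G[X]$ by adding a vertex $v_S$ with neighborhood $S$ for every non-empty $S\subseteq X$ of size at most $q$ that has a common neighbor outside $X$. By~\cite[Lemma~3.2]{BH25}, $G\to H$ if and only if $G'\to H$, and $G'$ has $O(k^q)$ vertices and bit-size $O(k^q)$.

Let $\calF$ be the family of the sets $S$ of size exactly $q$ for which $v_S$ is present. We will delete $v_S$ for most $S\in\calF$. The resulting graph can be encoded by $G[X]$ and $O(\log k)$ bits per additional vertex.

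The following bound is due to Carbonnel~\cite{Carbonnel22} for constraint satisfaction problems, and appears in~\cite{PPRW25} for list coloring.

\begin{proposition}\label{prop:erdos}
If $d(H)<q(H)=q$, then $\HCol$ parameterized by the vertex cover number $k$ has a kernel of bit-size $O(k^{q-2^{1-q}}\log k)$.
\end{proposition}

\begin{proof}
As long as $\calF$ contains all $2^q$ transversals of some $q$ disjoint pairs, delete one of them. This preserves the answer, since a coloring of $X$ under which only the deleted transversal lacks a common neighbor would give a box of order $q$. By a theorem of Erd\H{o}s~\cite{Erdos64}, a $q$-uniform hypergraph on $k$ vertices with no such configuration has $O(k^{q-2^{1-q}})$ edges.
\end{proof}

\subsection{The Parity Kernel}

\begin{definition}\label{def:tight}
Let $(x_1,\ldots,x_r)$ be an ordering of a critical set, and put $B_i=N(x_1,\ldots,x_i)$, so that $V(H)=B_0\supsetneq B_1\supsetneq\cdots\supsetneq B_r=\emptyset$. The ordering is {\em tight} if for every $i\in[r]$ and every vertex $y$ with $B_i\subseteq N(y)$, the set $N(y)\cap B_{i-1}$ is either $B_i$ or $B_{i-1}$.
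\end{definition}

\begin{lemma}\label{lem:parity}
Let $T$ be a critical set of size $r\ge2$ with a tight ordering. There is a symmetric function $\omega:V(H)^{r-1}\to\Fset_2$ such that
\[P(y_1,\ldots,y_r)=\sum_{i=1}^r\omega(y_1,\ldots,y_{i-1},y_{i+1},\ldots,y_r)\]
equals $1$ on the orderings of $T$, and equals $0$ whenever $N(y)\ne\emptyset$. In particular, no box of order $r$ with $C=\emptyset$ has $\{a_1,\ldots,a_r\}=T$.
\end{lemma}

\begin{proof}
Let $x$ be the tight ordering. Let $\omega$ count, modulo $2$, the permutations of its arguments in which the first $i$ entries have common neighborhood $B_i$ for all $i\in[r-1]$. Then $P(y)$ is the parity of the number of {\em valid} permutations $\pi$ of $[r]$, namely, those with $N(y_{\pi(1)},\ldots,y_{\pi(i)})=B_i$ for all $i\in[r-1]$.

Extend $x$ to a crown $(x,v)$. The vertex $v_j$ lies in $N(x_{\pi(1)},\ldots,x_{\pi(i)})$ exactly when $j\notin\pi([i])$. So for $y=x$ only the identity is valid, and $P(x)=1$.

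Now suppose that $N(y)\ne\emptyset$. Let $\pi$ be valid and put $u=y_{\pi(r)}$. The set $N(u)\cap B_{r-1}=N(y)$ is non-empty, so tightness gives $B_{r-1}\subseteq N(u)$. Let $i$ be the smallest index with $B_i\subseteq N(u)$. We have $i\ge1$ as $u\notin N(u)$, and tightness gives $N(u)\cap B_{i-1}=B_i$. Hence exchanging $\pi(i)$ and $\pi(r)$ yields a valid permutation. Its last entry $u'=y_{\pi(i)}$ also satisfies $N(u')\cap B_{i-1}=B_i$, so it determines the same index $i$. The exchange is therefore an involution without fixed points, and $P(y)=0$.

Finally, the sum of $P$ over the $2^r$ corners of a box is $0$, because each term of $P$ ignores a coordinate. For a box as in the statement, this sum would be $1$.
\end{proof}

In topological terms, $\omega$ shows that the boundary of $T$ is non-trivial in the homology of the neighborhood complex of $H$.

\begin{proof}[Proof of Theorem~\ref{thm:parity}]
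For $S\in\calF$, let $\partial S$ be the indicator vector over $\Fset_2$ of the $(q-1)$-subsets of $S$. Use Gaussian elimination to find $\calF'\subseteq\calF$ whose vectors form a basis of the span of $\{\partial S: S\in\calF\}$. Delete $v_S$ from $G'$ for all $S\in\calF\setminus\calF'$. Since $|\calF'|\le\binom{k}{q-1}$, the resulting graph has the required size.

We show that every homomorphism $\sigma$ from this graph to $H$ extends to $G'$. Otherwise, $N(\sigma(S))=\emptyset$ for some $S\in\calF$. The vertices representing the proper subsets of $S$ were kept, so $\sigma(S)$ is a critical set of size $q$. Let $P$ be the function that Lemma~\ref{lem:parity} provides for it. For $S'\in\calF$, the value $P(\sigma(S'))$ is a linear function of $\partial S'$. This function vanishes on the basis and equals $1$ at $\partial S$, a contradiction.
\end{proof}

\subsection{Finding Tight Orderings}\label{sec:tight}

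For a tuple $x$ and a set $I$ of indices, write $x_I=\{x_i:i\in I\}$.

\begin{lemma}\label{lem:biclique}
Let $(x,v)$ be a crown of size $r$ with $N(x)=\emptyset$. Suppose that some $I\subseteq[r]$ satisfies $N(x_I)=v_{[r]\setminus I}$ and $N(v_{[r]\setminus I})=x_I$. Then the critical set $x_{[r]}$ has a tight ordering.
\end{lemma}

\begin{proof}
Reorder the indices so that $I=[p]$. For $i>p$, the sets $B_{i-1}=\{v_i,\ldots,v_r\}$ and $B_i$ differ in one element, so the condition holds. Let $i\le p$ and $B_i\subseteq N(y)$. Then $y$ is adjacent to $v_{i+1},\ldots,v_r$, so $y=x_j$ for some $j\le i$. Thus $N(y)\cap B_{i-1}$ is $B_i$ if $j=i$, and $B_{i-1}$ otherwise.
\end{proof}

A {\em faithful independent representation} of dimension $m$, in the sense of~\cite{BH25}, assigns to the vertices vectors $\xi_u\in\Fset^m$ such that $u\sim v$ if and only if $\xi_u$ lies in $W_v=\mathrm{span}\{\xi_y:y\sim v\}$. The first item below recovers~\cite[Theorem~1.2]{BH25}, over any field.

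\begin{corollary}
$\HCol$ parameterized by the vertex cover number $k$ has a kernel with $O(k^{m-1})$ vertices and bit-size $O(k^{m-1}\log k)$ in each of the following cases.
\begin{enumerate}
\item $H$ has a faithful independent representation of dimension $m\ge3$.
\item $H$ has no $4$-cycle, and $m=3$.
\end{enumerate}
\end{corollary}

\begin{proof}
It suffices to show that $q(H)\le m$ and that every ordering $x$ of a critical set of size $m$ is tight.

In the first case, take an ordered critical set and put $U_i=\bigcap_{v\in B_i}W_v$, where an empty intersection is $\Fset^m$. Then $B_i\subseteq N(y)$ if and only if $\xi_y\in U_i$. As $\xi_{x_i}\in U_i\setminus U_{i-1}$, the set has size at most $m$. If its size is $m$, then $\dim U_i=i$. Let $\xi_y\in U_i$. If $\xi_y\in U_{i-1}$, then $B_{i-1}\subseteq N(y)$. Otherwise $U_{i-1}$ and $\xi_y$ span $U_i$, so every vertex of $N(y)\cap B_{i-1}$ is adjacent to $x_i$ and lies in $B_i$.

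In the second case, $q(H)\le3$ because a crown of size $4$ contains a $4$-cycle. For a critical triple, $|B_1|\ge2$ and $|B_2|=1$, and $|N(y)\cap B_1|\le1$ for all $y\ne x_1$. Tightness follows.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

\subsection{Hiding a Constraint}

\begin{lemma}\label{lem:hide}
Let $Q$ be a parameterized problem, and let $r,c,\alpha>0$ be constants. For every large $t$, let $\calS_t$ be a family of $\Omega(t^\alpha)$ subsets of $[t]$, each of size at most $r$. Suppose that from a sequence $\Phi=(\varphi_1,\ldots,\varphi_t)$ of $s$-bit formulas and a subfamily $\calJ\subseteq\calS_t$ one can compute, with polynomial time and advice, an instance $\Pi(\Phi,\calJ)$ with parameter $O(ts^c)$ such that
\begin{quote}
$(*)$\quad if the set $S=\{u:\varphi_u\text{ is unsatisfiable}\}$ belongs to $\calS_t$, then $\Pi(\Phi,\calJ)\in Q$ if and only if $S\notin\calJ$.
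\end{quote}
Then for every $\eps>0$, $Q$ has no compression of size $O(k^{\alpha-\eps})$ unless $\collapse$.
\end{lemma}

\begin{proof}
Suppose that such a compression exists, where we may assume $\eps<\alpha$. Let $A(\Phi,\calJ)$ be its output on $\Pi(\Phi,\calJ)$. Fix a large $s$, put $t=s^{c'}$ for an integer constant $c'>c\alpha/\eps$, and let $m=|\calS_t|$. Then $A$ has $2^{o(m)}$ possible values.

Let $\calJ$ be a uniformly random subfamily of $\calS_t$. Define $p(\Phi,S)$ as the best success probability of a function that guesses from $A(\Phi,\calJ)$ whether $S\in\calJ$. By $(*)$, $p(\Phi,S)=1$ if $S$ is the set of positions of the unsatisfiable formulas. On the other hand, every $\Phi$ satisfies
\begin{equation}\label{eq:forget}
\frac1m\sum_{S\in\calS_t}p(\Phi,S)\le\frac78.
\end{equation}
Indeed, the optimal guesses for all $S$ form one of $2^{o(m)}$ fixed words of length $m$. By Hoeffding's inequality, a fixed word is correct in more than $3m/4$ positions with probability at most $e^{-m/8}$. So the average in~\eqref{eq:forget} is at most $3/4+o(1)$.

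A {\em test} is a triple $\tau=(\Phi,S,u)$ with $u\in S\in\calS_t$. For an $s$-bit formula $\varphi$, let $p_\tau(\varphi)=p(\Phi',S)$, where $\Phi'$ is $\Phi$ with its $u$th entry replaced by $\varphi$.

Let $\mu$ and $\nu$ be any distributions on satisfiable and unsatisfiable $s$-bit formulas, respectively. Choose $S\in\calS_t$ uniformly, and draw the entries of $\Phi$ independently from $\mu$. Then redraw the entries indexed by $S$ from $\nu$, one at a time. The expectation of $p(\Phi,S)$ starts at no more than $7/8$ and ends at $1$, so one of the steps raises it by at least $\delta=1/(8r)$. Fixing all the other random choices gives a test $\tau$ with
\[\mathbf{E}_{\psi\sim\nu}[p_\tau(\psi)]-\mathbf{E}_{\varphi\sim\mu}[p_\tau(\varphi)]\ge\delta.\]

Consider the zero-sum game in which one player picks a test $\tau$, the other picks a satisfiable $\varphi$ and an unsatisfiable $\psi$, and the payoff is $p_\tau(\psi)-p_\tau(\varphi)$. The expected payoff against a distribution on pairs depends only on its marginals. By the minimax theorem, some distribution on tests has expected payoff at least $\delta$ against every pair. There are at most $2^{2s}$ pairs, so by Hoeffding's inequality some list of $O(s)$ tests has average payoff at least $\delta/2$ against every pair. Let $\bar p$ be the average of $p_\tau$ over this list. There is then a threshold $\theta$ such that $\bar p\le\theta$ on satisfiable formulas and $\bar p\ge\theta+\delta/2$ on unsatisfiable ones.

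Give the verifier the list and an approximation of $\theta$ as advice. On input $\varphi$, the verifier picks a random test $\tau=(\Phi,S,u)$ from the list and a random $\calJ$. It sends $\tau$ and $A(\Phi',\calJ)$ to the prover, who has to say whether $S\in\calJ$. The best success probability is $\bar p(\varphi)$.

Run a large constant number of independent copies in parallel, and accept if the fraction of correct answers exceeds about $\theta+\delta/4$. Conditioned on the messages, the hidden bits are independent, so it is optimal to guess each one separately. The error is therefore at most $1/3$. By Proposition~\ref{prop:GS}, unsatisfiability is in $\mathsf{NP/poly}$, and hence $\collapse$.
\end{proof}

\subsection{Switches}\label{sec:switch}

In this subsection, $H=(V,E)$ is a connected non-bipartite core. Let $\calP$ be the set of homomorphisms $g:H\times H\to H$ with $g(x,x)=x$ for all $x$. It contains the projections $p_1$ and $p_2$. If $H$ is projective then, by definition, it contains nothing else; this is all we use about projectivity. Put
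\[\langle a,b\rangle=\{g(a,b):g\in\calP\}.\]
This set contains $a$ and $b$. By composition, $\langle y,b\rangle\subseteq\langle a,b\rangle$ for every $y\in\langle a,b\rangle$.

We use the classical {\em exponential graph} $H^H$ (see, e.g.,~\cite{ES85}). Its vertices are the maps $V\to V$, with $\beta\sim\beta'$ if $\beta(x)\sim\beta'(x')$ whenever $x\sim x'$. A map $f:V\times V(Y)\to V$ is a homomorphism from $H\times Y$ to $H$ exactly when $y\mapsto f(\cdot,y)$ is a homomorphism from $Y$ to $H^H$.

The loops of $H^H$ are at the automorphisms of $H$, and an automorphism $\pi$ has no neighbor other than itself. Indeed, $\beta\sim\pi$ implies $N(\pi(x))\subseteq N(\beta(x))$ for all $x$. In a core, $N(u)\subseteq N(u')$ forces $u=u'$, as otherwise we could fold $u$ onto $u'$.

\begin{lemma}\label{lem:Y}
Let $\calG$ be a non-empty subset of $\calP\setminus\{p_1\}$. Given a formula $\varphi$, one can construct in polynomial time a connected graph $Y_\varphi$ containing $H$, such that $\varphi$ is satisfiable if and only if some $g\in\calG$ extends to a homomorphism from $H\times Y_\varphi$ to $H$.
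\end{lemma}

\begin{proof}
For $g\in\calG$, the homomorphism $y\mapsto g(\cdot,y)$ sends $H$ into a single component $K_g$ of $H^H$, which is therefore non-bipartite. This component has no loop. Otherwise it would consist of a single automorphism $\pi$, so that $g(x,y)=\pi(x)$, and $g(x,x)=x$ would give $g=p_1$.

Choose $g_0\in\calG$ so that $K=K_{g_0}$ is maximal in the homomorphism order, that is, $K\to K_g$ implies $K_g\to K$ for $g\in\calG$. By~\cite{HN90}, we can construct a graph $G$ such that $G\to K$ if and only if $\varphi$ is satisfiable. Fix $\ell$ such that any two vertices of $K$ are joined by a walk of length $\ell$. Let $Y_\varphi$ be the disjoint union of $H$, $K$, and $G$, made connected by new paths of length $\ell$ from a vertex of $H$ to each other component.

If $G\to K$, then $y\mapsto g_0(\cdot,y)$ extends to a homomorphism from $Y_\varphi$ to $K$, so $g_0$ extends. Conversely, if $g\in\calG$ extends, then $Y_\varphi\to K_g$ by connectivity. In particular $K\to K_g$, and so $G\to K_g\to K$.
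\end{proof}

A {\em pinned graph} is a connected graph with a designated copy of $H$. A homomorphism from it to $H$ is {\em pinned} if it is the identity on that copy. As $H$ is a core, any homomorphism becomes pinned after composition with an automorphism. For a vertex $o$ of a pinned graph, let $\val(o)$ be the set of its images under pinned homomorphisms.

We call a pair $(a,U)$ with $a\in V$ and $U\subseteq V$ {\em switchable} if from a formula $\varphi$ one can construct in polynomial time a pinned graph with a vertex $o$, such that $\val(o)=\{a\}$ if $\varphi$ is unsatisfiable and $\val(o)\supseteq U$ otherwise.

\begin{lemma}\label{lem:switch}
\begin{enumerate}
\item Let $a\in Z\subseteq\langle a,b\rangle\setminus\{b\}$. From a formula $\varphi$ one can construct in polynomial time a pinned graph with a vertex $o$, such that $a\in\val(o)\subseteq\langle a,b\rangle$, and $\val(o)\subseteq Z$ if and only if $\varphi$ is unsatisfiable.
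\item If $H$ is projective, then $(a,V)$ is switchable for every $a\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
We regard $H\times Y_\varphi$ as a pinned graph whose designated copy is the diagonal of $H\times H$. The first projection is a pinned homomorphism, and every pinned homomorphism restricts on $H\times H$ to a member of $\calP$.

For the first item, apply Lemma~\ref{lem:Y} to $\calG=\{g\in\calP:g(a,b)\notin Z\}$, which contains $p_2$ but not $p_1$, and take $o=(a,b)$.

For the second, apply it to $\calG=\{p_2\}$. Attach to a vertex of $H$ in $Y_\varphi$ a new path of large constant length that ends at a vertex $y^*$, and take $o=(a,y^*)$. If $\varphi$ is unsatisfiable, every pinned homomorphism $f$ restricts to $p_1$. The identity has no other neighbor in $H^H$, so $f(\cdot,y)$ is the identity for all $y$, and $f(o)=a$. If $\varphi$ is satisfiable, then $p_2$ extends to $H\times Y_\varphi$. It extends further along the path by constant maps that follow any walk in $H$, so $o$ can receive any color.
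\end{proof}

A switch from the first item gives only partial control over the color of $o$. The next lemma shows that this suffices. For a relation $R\subseteq V^r$, an {\em $R$-box} is a sequence of pairs $(a_1,b_1),\ldots,(a_r,b_r)$ such that $y^I\in R$ if and only if $I\ne\emptyset$.

\begin{lemma}\label{lem:or}
Let $R\subseteq V^r$ be closed under coordinatewise application of the members of $\calP$, and suppose that an $R$-box exists. Then there are pairs $(a_i,b_i)$ and sets $Z_i$ with $a_i\in Z_i\subseteq\langle a_i,b_i\rangle\setminus\{b_i\}$, such that a tuple $y\in\prod_i\langle a_i,b_i\rangle$ lies outside $R$ if and only if $y\in\prod_iZ_i$.
\end{lemma}

\begin{proof}
Suppose that two tuples of $R$ agree outside one coordinate, where they have entries $x$ and $x'$. Since $g(u,u)=u$ for $g\in\calP$, we may put any element of $\langle x,x'\rangle$ in this coordinate and stay in $R$. Call this a {\em replacement}.

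Choose an $R$-box that minimizes $\sum_i|\langle a_i,b_i\rangle|$. For each $j$, all the corners with $j$th entry $b_j$ lie in $R$. Replacements in the other coordinates, one at a time, show that
\begin{equation}\label{eq:face}
\text{every } y\in\textstyle\prod_i\langle a_i,b_i\rangle \text{ with } y_j=b_j \text{ for some } j \text{ lies in } R.
\end{equation}
Put $Z_i=\{u\in\langle a_i,b_i\rangle:a_i\in\langle u,b_i\rangle\}$. This set contains $a_i$. It does not contain $b_i$, because $\langle b_i,b_i\rangle=\{b_i\}$ and $a_i\ne b_i$.

Let $y\in\prod_i\langle a_i,b_i\rangle$. If $y\notin R$, then by~\eqref{eq:face} the pairs $(y_i,b_i)$ form an $R$-box. Minimality gives $\langle y_i,b_i\rangle=\langle a_i,b_i\rangle$, so $y_i\in Z_i$ for all $i$.

Conversely, suppose that $y\in R\cap\prod_iZ_i$. By~\eqref{eq:face}, changing $y_1$ to $b_1$ gives a tuple of $R$. So a replacement lets us change $y_1$ to $a_1$ and stay in $R\cap\prod_iZ_i$. Doing so in every coordinate gives $(a_1,\ldots,a_r)\in R$, a contradiction.
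\end{proof}

\subsection{The Reductions}

\begin{proof}[Proof of Theorems~\ref{thm:n} and~\ref{thm:main}]
We may assume that $H$ is a core in Theorem~\ref{thm:n} too. Theorem~\ref{thm:main} follows from Theorem~\ref{thm:n} when $d(H)=2$, so in the former we assume $d(H)\ge3$.

We may also assume that $H$ is connected. Indeed, each component $H_0$ of a non-bipartite core is a non-bipartite core with no homomorphism to another component. By Lemma~\ref{lem:box}, a box of order at least $3$ lies in a single component. The instances we construct for $H_0$ are connected and contain $H_0$, so they are $H$-colorable if and only if they are $H_0$-colorable.

For Theorem~\ref{thm:n}, let $r=2$ and let $R$ be the adjacency relation. An $R$-box is a walk $a_1,b_2,b_1,a_2$ with $a_1\not\sim a_2$. One exists, since otherwise the ends of every odd walk would be adjacent, and an odd cycle would give a loop.

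For Theorem~\ref{thm:main}, take a box of order $r=d(H)$ with set $C$, and let $R=\{y\in V^r:N(C)\cap N(y)\ne\emptyset\}$. If $v$ and $v'$ witness that $y,y'\in R$, then $g(v,v')$ witnesses that $g(y,y')\in R$ for $g\in\calP$.

In both cases Lemma~\ref{lem:or} applies, and we take the pairs $(a_i,b_i)$ and sets $Z_i$ that it provides. Split $[t]$ into $r$ nearly equal parts, and let $\calS_t$ consist of the $\Omega(t^r)$ transversals.

Given $\Phi$ and $\calJ$, do the following for each $u$ in the $i$th part: construct the graph of Lemma~\ref{lem:switch}(1) for $\varphi_u,a_i,b_i,Z_i$, and call its special vertex $o_u$. Glue these $t$ graphs along their copies of $H$. The result has $O(ts^c)$ vertices for a constant $c$. Then add a constraint for each $S\in\calJ$.
\begin{itemize}
\item For Theorem~\ref{thm:n}, add an edge between the two vertices $o_u$ with $u\in S$.
\item For Theorem~\ref{thm:main}, add a new vertex adjacent to the vertices $o_u$ with $u\in S$ and to the set $C$ in the copy of $H$. The old vertices form a vertex cover.
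\end{itemize}
In both cases the parameter is $O(ts^c)$, and the constraint for $S$ says that the colors of $(o_u)_{u\in S}$ form a tuple of $R$.

To verify $(*)$, suppose that the unsatisfiable formulas are those indexed by $S\in\calS_t$. A pinned homomorphism colors $(o_u)_{u\in S}$ by a tuple in $\prod_iZ_i$, which is not in $R$. So the instance is not $H$-colorable if $S\in\calJ$. If $S\notin\calJ$, color the $t$ graphs so that for every $u\notin S$ in the $i$th part, the color of $o_u$ is outside $Z_i$. Each member of $\calJ$ contains such an index $u$, so by Lemma~\ref{lem:or} its constraint holds. Lemma~\ref{lem:hide}, with $\alpha=r$, completes the proof.
\end{proof}

\begin{lemma}\label{lem:nrd}
Let $H$ be a connected non-bipartite core, and let $\alpha>0$. Suppose that for every large $t$ there are a non-redundant family $\calS_t$ of $\Omega(t^\alpha)$ subsets of $[t]$ of bounded size, with maps $\sigma_S$, and switchable pairs $(a_u,U_u)$ for $u\in[t]$, such that $\sigma_S(u)=a_u$ for $u\in S$ and $\sigma_S(u)\in U_u$ for $u\notin S$. Then for every $\eps>0$, $\HCol$ parameterized by the vertex cover number $k$ has no compression of size $O(k^{\alpha-\eps})$ unless $\collapse$.
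\end{lemma}

\begin{proof}
Glue the pinned graphs for the formulas $\varphi_u$ and the pairs $(a_u,U_u)$ along their copies of $H$. For each $S\in\calJ$, add a vertex adjacent to $(o_u)_{u\in S}$. Suppose that $S\in\calS_t$ indexes the unsatisfiable formulas. Then the colors of $(o_u)_{u\in S}$ are forced to agree with $\sigma_S$, and so have no common neighbor. Moreover, all the vertices $o_u$ can be colored according to $\sigma_S$, which satisfies every other constraint. So $(*)$ holds, and Lemma~\ref{lem:hide} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nrd}]
The graph $H$ is connected. Otherwise, the map that equals $p_1$ on $H_0\times H$ for a component $H_0$ and equals $p_2$ elsewhere would be a third member of $\calP$.

Take a non-redundant family of $\Omega(t^\alpha)$ subsets of $[t]$. Replace each member $S$ by a subset of size at most $q(H)$ whose image under $\sigma_S$ has no common neighbor. The new sets are distinct, and the same maps show that they are non-redundant. Choose the vertices $a_u$ uniformly and independently, and keep the sets $S$ with $\sigma_S(u)=a_u$ for all $u\in S$. Some choice keeps at least a $|V|^{-q(H)}$ fraction of the sets. Now apply Lemma~\ref{lem:nrd} with $U_u=V$, using Lemma~\ref{lem:switch}(2).
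\end{proof}

\section{Behavior on Random Graphs}\label{sec:random}

Let $H=G(h,1/2)$ and $\lambda=\log h$. We write a.a.s.\ for ``with probability tending to $1$''. Crowns were used by Kahle~\cite{Kahle07} to study the neighborhood complex of this graph, and in~\cite{BH25} to show that $q(H)=(2-o(1))\lambda$. We need a finer analysis.

Put $\mu(r)=h^{2r}2^{-r^2}/r!$, and let $\rho$ be the largest $r$ with $\mu(r)\ge h^{1.1}$. Since $\log\mu(r)=r(2\lambda-r-\log r+O(1))$, we have
\[\rho=2\lambda-\log\lambda+O(1),\qquad 2^\rho=\Theta(h^2/\lambda).\]
For $r=\rho+O(1)$ we have $\mu(r+1)/\mu(r)=h^{-2+o(1)}$. Thus $\mu(\rho+1)<h^{1.1}$ and $\mu(\rho+2)=o(1)$.

We count crowns up to reordering of the indices. A {\em coincidence} is an index $i$ with $x_i=v_i$.

\begin{lemma}\label{lem:count}
For $r=\rho+O(1)$, the expected numbers of crowns of size $r$ with no coincidence, with one, and with at least two are at most $\mu(r)$, $\mu(r)h^{-1+o(1)}$, and $\mu(r)h^{-1.8}$, respectively. In particular, $q(H)\le\rho+1$ a.a.s.
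\end{lemma}

\begin{proof}
A crown with $s$ coincidences has $2r-s$ vertices and prescribes the adjacency of $r^2-\binom{s+1}2$ pairs. So the expected number of such crowns is at most
\[\mu(r)\binom rs2^{-s(\lambda-(s+1)/2)}.\]
The factor multiplying $\mu(r)$ is $2r/h$ for $s=1$, and at most $h^{-(0.95-o(1))s}$ for $2\le s\le\lambda/10$. For larger $s$, it is at most $2^r\cdot2^{-\Omega(\lambda\log\lambda)}$, because $\lambda-(r+1)/2=\Omega(\log\lambda)$. This gives the three bounds. Hence a.a.s.\ there is no crown of size $\rho+2$, and thus no larger one.
\end{proof}

\begin{lemma}\label{lem:second}
A.a.s.\ $H$ has a box of order $\rho$.
\end{lemma}

\begin{proof}
A {\em configuration} consists of disjoint vertex sets $X$ and $Y$ of sizes $\rho+1$ and $\rho$, and a matching between them that covers $Y$. It {\em occurs} if the non-adjacent pairs in $X\times Y$ are exactly those of the matching. It then gives a crown $(x,v)$ of size $\rho$ with $N(v)\ne\emptyset$.

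The expected number of occurring configurations is $M=(1-o(1))\mu(\rho)h2^{-\rho}\ge h^{0.1}$. The expected number of those with $N(x)\ne\emptyset$ is at most $h2^{-\rho}M=o(M)$. By Markov's inequality and Lemma~\ref{lem:box}(3), it suffices to show that a.a.s.\ at least $M/2$ configurations occur.

Fix a configuration $\Gamma$, and put $n=2\rho+1$. By Chebyshev's inequality, it is enough to show that the sum of $\Pr[\Gamma'\text{ occurs}\mid\Gamma\text{ occurs}]$ over the configurations $\Gamma'$ that share $j\ge2$ vertices with $\Gamma$ is $o(M)$.

At most an $(n^2/h)^j$ fraction of the configurations share $j$ vertices with $\Gamma$, and each of them shares at most $j^2/4$ prescribed pairs with it. So the range $j\le3\lambda$ contributes at most $M\sum_{j\ge2}(n^2h^{-1/4})^j=o(M)$.

Let $j>3\lambda$, and put $t=n-j$. Divide the shared vertices into two classes: those that lie on the same side in $\Gamma$ and $\Gamma'$, and those that change sides. Let $u\le j/2$ be the size of the smaller class. A pair prescribed by both configurations lies within a class, so there are at most $(j-u)^2/4+u^2/4\le(j^2-uj)/4$ such pairs. As $\Gamma'$ prescribes $(n^2-1)/4$ pairs, the number of its new pairs is at least
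\[\frac{t(n+j)+uj-1}{4}\ge1.7t\lambda+0.75u\lambda-1.\]

A configuration $\Gamma'$ that can occur together with $\Gamma$ is determined by the following data:
\begin{itemize}
\item the $t$ vertices of $\Gamma$ that it omits, and its $t$ new vertices with their sides;
\item the smaller class, and whether this is the class that changes sides;
\item the matching partner, if any, of each of the $t+u$ vertices outside the larger class.
\end{itemize}
Indeed, the matching inside the larger class is dictated by $\Gamma$. There are thus at most $2(2hn^2)^tn^{2u}$ choices, and this range contributes at most
\[4\sum_{t,u\ge0}(2n^2h^{-0.7})^t(n^2h^{-0.75})^u=O(1)=o(M).\qedhere\]
\end{proof}

\begin{lemma}\label{lem:randomtight}
A.a.s., for every crown $(x,v)$ of size $r=\rho+1$ with $N(x)=N(v)=\emptyset$, there is a set $I$ as in Lemma~\ref{lem:biclique}.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:count}, we may ignore crowns with two or more coincidences. Fix tuples $x$ and $v$ with at most one coincidence, and condition on their being a crown. Let $J=\{i:x_i\ne v_i\}$.

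Each vertex $y\notin v_{[r]}$ defines a {\em positive clause} $\{i\in J:y\not\sim x_i\}$, and each vertex $y\notin x_{[r]}$ defines a {\em negative clause} $\{i\in J:y\not\sim v_i\}$. A set $I\subseteq J$ satisfies a positive clause if $I$ meets it, and a negative clause if $J\setminus I$ meets it. A set that satisfies all the clauses is as required.

Call a clause {\em inner} if its vertex $y$ belongs to the crown, and {\em outer} otherwise. The at most $2h$ outer clauses are uniformly random subsets of $J$, independent of each other and of the inner clauses. Each of the at most $2r$ inner clauses contains one fixed index and is uniform on the others.

Call a clause {\em short} if it has fewer than $r/200$ elements. A given clause is short with probability at most $4\cdot2^{-0.95r}=h^{-1.9+o(1)}$. So there is a short clause with probability at most $h^{-0.9+o(1)}$. There are two of them with probability at most $h^{-1.8+o(1)}$, since this requires two short outer clauses or a short inner one.

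By Lemma~\ref{lem:count} and the union bound, a.a.s.\ no crown has two short clauses, and no crown with a coincidence has any. For a crown with no coincidence, an empty clause means that $N(x)$ or $N(v)$ is non-empty. Hence a.a.s.\ every crown in the statement is {\em tame}: it has no empty clause and at most one short clause. The expected number of crowns is $O(h^{1.1})$. So it suffices to show that our fixed crown is tame and has no satisfying set with probability at most $h^{-2}$.

Expose the inner clauses, and perform up to $R=\lceil2^{\lambda^{2/3}}\rceil=h^{o(1)}$ rounds. In each round, choose a set $I\subseteq J$ of size $\lfloor|J|/2\rfloor$ that satisfies all the exposed clauses, and then expose every clause that $I$ violates. The round {\em succeeds} if there is none. Stop after a success, or if no set $I$ can be chosen.

Given the history, the unexposed clauses are independent. Each of them is uniform subject to being satisfied by the earlier sets. So it is violated by the current set with probability at most
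\[\frac{2^{-\lfloor|J|/2\rfloor}}{1-R\,2^{-\lfloor|J|/2\rfloor}}=O(\sqrt\lambda/h).\]
Therefore a round succeeds with probability at least $e^{-O(\sqrt\lambda)}$, and it exposes more than $\lambda^2$ clauses with probability at most $2^{-\lambda^2}$. The probability that $R$ rounds are performed without success, or that some round exposes more than $\lambda^2$ clauses, is thus at most $h^{-2}$.

It remains to see that for a tame crown, a set $I$ can be chosen as long as only $h^{o(1)}$ clauses are exposed. A random set of size $\lfloor|J|/2\rfloor$ violates the short clause, if there is one, with probability at most $0.51$. It violates any other clause with probability at most $0.51^{r/200}=h^{-\Omega(1)}$. The union bound gives the required set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
By Lemmas~\ref{lem:count} and~\ref{lem:second}, a.a.s.\ $\rho\le d(H)\le q(H)\le\rho+1$, which gives the first item.

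If $d(H)=q(H)$, then the kernel of~\cite{BH25} gives the second item. Otherwise $q(H)=\rho+1$ and $d(H)=\rho$. Every critical set of size $\rho+1$ then extends to a crown $(x,v)$, and $N(v)=\emptyset$ by Lemma~\ref{lem:box}(3). By Lemmas~\ref{lem:randomtight} and~\ref{lem:biclique}, the set has a tight ordering, so Theorem~\ref{thm:parity} applies.

A.a.s.\ $H$ is non-bipartite and, by~\cite{HN92}, a core. The third item follows from Theorem~\ref{thm:main}.
\end{proof}

\section{A Target Graph with a Fractional Exponent}\label{sec:fraction}

We now prove Theorem~\ref{thm:fraction}. The non-redundant family that we use comes from graphs of girth six, following~\cite{BGJLW25}. The difficulty is to realize it in a graph that has no box of order $4$.

\subsection{The Construction}

Consider the following six {\em base sets} on the points $0,1,\ldots,5,z$, which are the faces of a $3$-polytope:
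\begin{gather*}
Q_1=\{0,1,2,z\},\quad Q_2=\{3,4,5,z\},\quad Q_3=\{0,1,4,5\},\quad Q_4=\{1,2,3,4\},\\
T=\{0,5,z\},\quad M=\{2,3,z\}.
\end{gather*}
Add two more points $w$ and $w'$, and write, for instance, $Q_1w$ for $Q_1\cup\{w\}$. The ten {\em blocks} are
\[Q_iw \text{ and } Q_iw' \text{ for } i\in[4],\qquad Tw',\qquad Mww'.\]
Let $F$ be the bipartite incidence graph of the nine points and the ten blocks.

Let the {\em frame} be the square of a cycle of large length $n\equiv1\pmod3$. For each non-empty $L\subseteq V(F)$, choose two frame vertices $c_L$ and $c'_L$, called {\em anchors}. Choose them so that the gaps between consecutive anchors along the cycle are distinct and at least $10$. The graph $H$ is the disjoint union of $F$ and the frame, together with new paths of length two from $c_L$ and from $c'_L$ to each vertex of $L$, for every $L$. We call the new vertices {\em middle vertices}.

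The graph $H$ is connected and non-bipartite. Any two anchors are at distance at least $5$ in the frame, so
\begin{equation}\label{eq:list}
L=\{y:\text{$y$ is joined by walks of length two to both $c_L$ and $c'_L$}\}.
\end{equation}

\begin{lemma}
The graph $H$ is a core.
\end{lemma}

\begin{proof}
The frame is not $3$-colorable, but it becomes so when any vertex is deleted. Hence it is a core. Its automorphisms are the rotations and reflections of the cycle, because the cycle edges are exactly the edges lying in two triangles.

The frame vertices are the only vertices of $H$ that lie in triangles. So an endomorphism $f$ of $H$ restricts to an automorphism of the frame. The vertices $f(c_L)$ and $f(c'_L)$ are at distance at least $5$ in the frame, yet they are joined by a walk of length $4$. This walk must pass through $F$, so both are anchors. Thus $f$ permutes the anchors, and as the gaps are distinct, it fixes the frame. By~\eqref{eq:list} for singletons, $f$ fixes $F$. It therefore fixes the middle vertices too.
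\end{proof}

\subsection{Crowns and Boxes}

\begin{lemma}\label{lem:unique}
Up to reordering the indices and exchanging the two tuples, the only crown of size $4$ in $H$ consists of
\[(5,0,z,w)\quad\text{and}\quad(Q_1w,\,Q_2w,\,Q_3w,\,Tw').\]
Neither tuple has a common neighbor, and $q(H)=4$.
\end{lemma}

\begin{proof}
A crown of size $4$ spans a connected subgraph with at most $8$ vertices and minimum degree at least $3$. It thus avoids the middle vertices. It is not in the frame, where it would lie in the square of a path, which is $2$-degenerate. So it lies in $F$, and we may assume that the $x_i$ are points and the $v_i$ are blocks.

Any two of the $x_i$ lie in two blocks, so they are not $w$ and $w'$. Take three of the $x_i$ outside $\{w,w'\}$. They lie in a base set, and each two of them lie in a further base set. The pairs that $Q_1,Q_2,Q_3,Q_4$ share with other base sets form the $4$-cycles $012z$, $345z$, $0145$, and $1234$, respectively, and these contain no triangle. So the three points form $T$ or $M$.

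This cannot hold for all four triples, so we may assume that $x_4\in\{w,w'\}$. The block $v_4$ contains $T$ or $M$ and avoids $x_4$. Hence $v_4=Tw'$ and $x_4=w$, and the other three blocks are then determined.

Inspection shows that neither tuple has a common neighbor. A larger crown would contain several crowns of size $4$, so $q(H)=4$.
\end{proof}

\begin{lemma}\label{lem:nobox}
The graph $H$ has no box of order $4$.
\end{lemma}

\begin{proof}
Suppose that it has one. By Lemmas~\ref{lem:box} and~\ref{lem:unique}, we may assume that $C=\emptyset$, that $a$ and $v$ are the two tuples of Lemma~\ref{lem:unique} in some order, and that $b_i\sim v_i$.

We first move the box into $F$. Suppose that $b_i\notin V(F)$, so that it is a middle vertex attached to $v_i$. For $j\ne i$, the common neighbor of $y^{\{i,j\}}$ must be $v_i$. So $v_i$ is adjacent to $a_j$ and $b_j$ for all $j\ne i$, and replacing $b_i$ by one of these $a_j$ gives a box again. Hence we may assume that all the $b_i$ lie in $F$. We then have a box of $F$, because a middle vertex is a common neighbor only of constant corners.

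In $F-w'$ we have $N(Tw')=T$ and $N(T)=\{Tw'\}$. By Lemma~\ref{lem:biclique}, both sides of the crown have tight orderings in $F-w'$. By Lemma~\ref{lem:parity}, our box is not a box of $F-w'$.

\smallskip\noindent{\em Case 1: $a=(5,0,z,w)$.} Some $b_i$ equals $w'$, and since $b_i\in v_i$, it is $b_4$. For $i\le3$, the corner $y^{\{i,4\}}$ contains $w'$ and one of $0$ and $5$, so $b_i\ne w$. Thus $b_i\in Q_i$ for $i\le3$.

By the symmetry $j\mapsto5-j$, we may assume that $b_3\in\{0,1\}$. The corner $(5,b_2,b_3,w)$ can lie only in $Q_3w$, so $b_2\in\{4,5\}$. The corner $(b_1,b_2,z,w)$ can then lie only in $Q_2w$, so $b_1=z$. Now $(b_1,b_2,b_3,w)$ too can lie only in $Q_2w$, but $b_3\notin Q_2$.

\smallskip\noindent{\em Case 2: $a=(Q_1w,Q_2w,Q_3w,Tw')$.} Here $5\in b_1$, $0\in b_2$, $z\in b_3$, and $w\in b_4$. Some corner has $w'$ as its common point, so $w'$ lies in $b_1$, $b_2$, and $b_3$. Hence $w\notin b_1$ and $w\notin b_2$.

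The corners $y^{\{1,4\}}$ and $y^{\{2,4\}}$ show that $b_4$ meets both $\{4,5\}$ and $\{0,1\}$. So $b_4$ is $Q_3w$ or $Q_4w$, and $z\notin b_4$. The corner $y^{\{3,4\}}$ now forces $w\in b_3$, that is, $b_3=Mww'$. The corners $y^{\{1,3\}}$ and $y^{\{2,3\}}$ give $z\in b_1\cap b_2$, and $y^{\{1,2\}}$ gives $0\in b_1$ or $5\in b_2$. So $b_i=Tw'$ for some $i\in\{1,2\}$.

The corner $y^{\{i,3,4\}}$ consists of $Tw'$, $Mww'$, $Q_{3-i}w$, and $b_4$. The only point common to the first three is $z$, which is not in $b_4$. This is a contradiction.
\end{proof}

\subsection{The Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:fraction}]
By Lemmas~\ref{lem:unique} and~\ref{lem:nobox}, $q(H)=4$ and $d(H)=3$. Proposition~\ref{prop:erdos} gives the kernel.

The quantity $d^*(H)$ of~\cite{PPRW25} is the largest order of a structure defined like a box, in which the common neighbors are sought in an arbitrary set instead of $N(C)$, and $a_i$ and $b_i$ are required to have incomparable neighborhoods. Incomparability is automatic in a core, so $d^*(H)\ge3$. A structure of order at least $4$ gives a crown of that size, as in Lemma~\ref{lem:box}(1). By Lemma~\ref{lem:unique}, the structure would then be a box of order $4$. Hence $d^*(H)=3$.

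For the lower bound, we first show that the following pairs are switchable:
\begin{equation}\label{eq:pairs}
(5,\{1,3,5\}),\quad(0,\{0,2,4\}),\quad(z,\{z,1\}),\quad(w,\{w,w'\}).
\end{equation}
By~\eqref{eq:list}, every $L\subseteq V(F)$ is closed under $\calP$. So $\langle a,b\rangle=\{a,b\}$ for all $a,b\in V(F)$, and Lemma~\ref{lem:switch}(1) with $Z=\{a\}$ handles the last two pairs.

Also by~\eqref{eq:list}, a vertex of a pinned graph can be confined to $L$ by joining it with paths of length two to $c_L$ and $c'_L$. Take the switch for $(z,\{z,1\})$, in which $z\in\val(o)\subseteq\{z,1\}$, and attach a path $o,y,o'$. Confine $y$ to $\{Tw',Q_3w,Q_4w\}$ and $o'$ to $\{1,3,5\}$. If $o$ has color $z$, then $y$ has color $Tw'$ and $o'$ has color $5$. If $o$ has color $1$, then $o'$ can have any of the three colors. This handles the first pair, and confining $o'$ to $\{0,2,4\}$ handles the second.

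Split $[t]$ into nearly equal parts $X_1,X_2,X_3,X_4$, and assign to the elements of $X_i$ the $i$th pair of~\eqref{eq:pairs}. Let $\Gamma$ be a bipartite graph between $X_1$ and $X_2$ with $\Omega(t^{3/2})$ edges and no $4$-cycle, obtained from the incidence graph of a projective plane. Let $\calS_t$ consist of the $\Omega(t^{7/2})$ sets $\{u_1,u_2,u_3,u_4\}$ with $u_i\in X_i$ and $u_1u_2\in E(\Gamma)$.

For such a set $S$, let $\sigma_S$ map $u_1,u_2,u_3,u_4$ to $5,0,z,w$, respectively. It maps the other neighbors of $u_2$ to $1$ and the other neighbors of $u_1$ to $4$. It maps the remaining elements of $X_1,X_2,X_3,X_4$ to $3,2,1,w'$, respectively.

The image of $S$ lies in no block. As $\Gamma$ has no $4$-cycle, every edge other than $u_1u_2$ is mapped to a pair $\{j,j+1\}$ with $0\le j\le4$. Such a pair, together with either $z$ or $1$, lies in one of $Q_1,\ldots,Q_4,M$. So it lies in a block also after $w$ or $w'$ is added. A member of $\calS_t\setminus\{S\}$ that contains $u_1$ and $u_2$ is mapped into $Q_3w$, $Q_3w'$, or $Tw'$. Hence $\calS_t$ is non-redundant, and Lemma~\ref{lem:nrd} applies with $\alpha=7/2$.
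\end{proof}

\section{Concluding Remarks}\label{sec:conclude}

Assuming $\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$, we have determined the kernel exponent for almost every graph, for all non-bipartite cores with $d(H)=q(H)$, and for all non-bipartite cores covered by the parity kernel. We have not determined it for every graph. For the remaining non-bipartite cores it lies between $q(H)-1$ and $q(H)-2^{1-q(H)}$, and Theorem~\ref{thm:fraction} shows that it can exceed the lower end. Even for the graph of that theorem we do not know its exact value.

The natural candidate for a general answer is the growth exponent of $\NRD_H(k)$, or $2$ if that is smaller. Theorem~\ref{thm:nrd} proves the lower bound for projective cores. It would be interesting to extend it to all non-bipartite cores, and to decide whether a matching upper bound can always be attained in polynomial time.

\end{document}
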